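\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A sharp degree bound for the core operator of principal submodules of the Hardy space over the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest Hilbert--Schmidt norm of the cross-commutator, and of the core operator, of a submodule of $H^2(\D^2)$ generated by a polynomial of degree $d$. It is attained at $(z-w)^d$. The same holds for the Schatten norms of order $1<r\le2$, and for all generators of degree at most $d$ in just one variable. We find all cases of equality, prove stability, and obtain the maximal squared norm on the quotient module up to an additive constant. This answers a question of Lu and Zu, and homogeneity of the generator is not needed. As a by-product, the squared partial autocorrelations of an ARMA process add up to less than its total order.
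\end{abstract}

\section{Statement of the problem}

\subsection{Introduction}

Submodules of the Hardy space $H^2(\D^2)$ have no description comparable to Beurling's theorem (see, \textit{e.g.}, \cite{Rudin,Ysurvey}). They are studied instead through operators which measure the failure of such a description, chiefly the cross-commutator of the two shifts and the core operator \cite{GY,Y01,Y05}. Yang \cite{Y99} proved that the cross-commutator is Hilbert--Schmidt when the submodule is generated by a polynomial, and its squared norm $\Sigma_1$ has become a basic numerical invariant. Sufficient conditions for the Hilbert--Schmidt property, and a submodule with two generators which lacks it, are given in \cite{model}.

The size of $\Sigma_1$ has mainly been studied for homogeneous generators (see \cite{AKLY,LLZ1,LLZ2}). Lu and Zu \cite{LZ} showed that the singular values of the cross-commutator are then the moduli of the Verblunsky coefficients, or partial autocorrelations, of a polynomial weight on the circle. For homogeneous generators of degree $d$ they deduced from Szeg\H o's theorem that
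\begin{equation}\label{old}
\Sigma_1\le\log\binom{2d}{d}\sim d\log4 ,
\end{equation}
with a similar bound on the quotient module. For $(z-w)^d$ they found that both squared norms are equivalent to $d$, which answered negatively a problem of Yang \cite{Ysurvey} on uniform boundedness. In their closing list of problems they ask whether powers of a single toral linear factor are asymptotically extremal, and for equality or stability conditions.

There are two obstacles. Szeg\H o's theorem controls $-\sum\log(1-s_k^2)$ rather than $\sum s_k^2$, and the resulting factor $\log 4$ cannot be removed by comparing singular values one at a time, since $(z-w)^d$ does not maximize them individually. Moreover, the description by scalar Verblunsky coefficients is special to the homogeneous and quasi-homogeneous cases \cite{LZ}.

We show here that $(z-w)^d$ is exactly extremal for the submodule, in every degree and among all polynomials. For the quotient module it is extremal up to an additive constant.

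\subsection{Setting}

Let $\mu$ be the normalized Haar measure on $\T$ or $\T^2$. For $0\ne f\in H^2(\D^2)$ let $\M=[f]$ be the closure of $\C[z,w]f$, and let $R_z,R_w$ be the multiplications by $z$ and $w$ on $\M$. The cross-commutator and the core operator are
$$
X=R_z^*R_w-R_wR_z^*,\qquad C=I-R_zR_z^*-R_wR_w^*+R_zR_wR_z^*R_w^* .
$$
The operator $X$ is compact (see Lemma~\ref{key}). We denote its singular values by $s_1\ge s_2\ge\cdots$, completed by zeros if necessary, and put
$$
\Sigma_1(f)=\|X\|_{\HS}^2=\sum_{k\ge1}s_k^2 .
$$
The compressions of the two shifts to $H^2(\D^2)\ominus\M$ are denoted by $S_z,S_w$, and $Y=S_z^*S_w-S_wS_z^*$.

For $d\ge1$ we consider the class of generators
$$
\mathcal P_d=\Big\{f=\sum_{j=0}^d h_j(z)w^j\ :\ h_j\in H^2(\D),\ f\neq0\Big\}.
$$
It contains every nonzero polynomial of total degree at most $d$. The problem is to maximize $\|X\|_{\HS}$, $\|C\|_{\HS}$ and $\|Y\|_{\HS}$ over this class. The answer involves the numbers
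\begin{equation}\label{tau}
\tau_k=\frac d{k+d},\qquad \Lambda_d=\sum_{k\ge1}\tau_k^2=d-\frac12+O\Big(\frac1d\Big),\qquad \Lambda_d<d .
\end{equation}

The idea of the proof is to regard $(z^iw^jf)$ as a stationary random field. Ratios of its prediction errors bound the tails of the series $-\sum\log(1-s_k^2)$, as they do for partial autocorrelations in the Levinson--Durbin recursion. A single tail is hard to estimate. The sum of the first $m$ tails, however, telescopes to one Gram determinant, which is controlled by Toeplitz determinants of the one-variable polynomials $f(z,\cdot)$. These inequalities, taken for all $m$ with suitable positive weights, give the sharp bound.

Section~\ref{results} presents the results and some examples. Section~\ref{prelim} collects the background, Section~\ref{aux} contains the main estimates, and Section~\ref{proofs} completes the proofs.

\section{Results and illustrations}\label{results}

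\subsection{Results}

\begin{thm}\label{main}
Let $f\in\mathcal P_d$ and $1<r\le2$. Then
\begin{equation}\label{mainineq}
\sum_{k\ge1}s_k^r\le\sum_{k\ge1}\Big(\frac d{k+d}\Big)^r ,
\end{equation}
and $\operatorname{tr}|C|^r=1+2\sum_k s_k^r$. In particular,
$$
\Sigma_1(f)\le\Lambda_d,\qquad \|C\|_{\HS}^2\le1+2\Lambda_d .
$$
Equality holds in \eqref{mainineq} if and only if
\begin{equation}\label{extremal}
f(z,w)=h(z)\,(w-\theta(z))^d ,
\end{equation}
where $0\neq h\in H^2(\D)$ and $\theta$ is an inner function with $\theta(0)=0$.
\end{thm}

\begin{rem}
Among polynomials of total degree at most $d$, the extremal ones are therefore exactly $c\,(w-\zeta z)^d$ with $c\ne0$ and $|\zeta|=1$. Exchanging the variables replaces $X$ by $X^*$. Hence for a polynomial $f$ one may take $d=\min(\deg_zf,\deg_wf)$, if this number is positive.
\end{rem}

To state the stability result, recall that the Mahler measure of a function $g$ on $\T$ or $\T^2$ is $\m(g)=\exp\int\log|g|\,d\mu$. A nonzero polynomial $q$ of degree at most $d$ satisfies
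\begin{equation}\label{reflect}
|q(w)|=\m(q)\prod_{j=1}^d|1-a_jw|\quad(w\in\T),\qquad |a_j|\le1 .
\end{equation}
Here a zero $\zeta$ of $q$ contributes $a_j=\bar\zeta$ if $|\zeta|\le1$ and $a_j=1/\zeta$ otherwise, and the remaining $a_j$ are zero. Put $\rho(q)=|a_1+\dots+a_d|/d$. This number equals $1$ only when $q$ has a zero of order $d$ on $\T$. For $f\in\mathcal P_d$ let
$$
\varepsilon(f)=\int_\T\big(1-\rho(f(z,\cdot))\big)\,d\mu(z)\in[0,1].
$$

\begin{thm}\label{stab}
Let $f\in\mathcal P_d$ and $\varepsilon=\varepsilon(f)$. Then
$$
\Lambda_d-\Sigma_1(f)\ \ge\ \sum_{k\ge1}\Big(\sqrt{1-s_k^2}-\sqrt{1-\tau_k^2}\Big)^2+\frac{\varepsilon}{2d}\Big\lfloor\frac{\varepsilon^2d}{48}\Big\rfloor^2 .
$$
In particular, if $f_d\in\mathcal P_d$ and $\Sigma_1(f_d)/d\to1$ as $d\to\infty$, then $\varepsilon(f_d)\to0$.
\end{thm}

\begin{rem}
For a homogeneous generator, the $s_k$ are the moduli of the Verblunsky coefficients in decreasing order, and $\rho(f(z,\cdot))$ does not depend on $z\in\T$. For each such $z$ there is $\zeta\in\T$ with $d^{-1}\sum_j|a_j-\zeta|^2\le2\varepsilon$. So along an asymptotically extremal sequence, all but $o(d)$ of the zeros gather at one point of the circle.
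\end{rem}

\begin{thm}\label{quot}
For $f\in\mathcal P_d$ we have $\|Y\|_{\HS}^2\le\Sigma_1(f)+1$. If $f$ is a nonconstant homogeneous polynomial, then also $\|Y\|_{\HS}^2\ge\Sigma_1(f)-1$. Consequently
$$
\Lambda_d-1\le\sup_{f\in\mathcal P_d}\|Y\|_{\HS}^2\le\Lambda_d+1 ,
$$
and the lower bound is already satisfied by $f=(z-w)^d$.
\end{thm}

\begin{rem}
Thus $(z-w)^d$ is asymptotically extremal on the quotient module as well, and Theorem~\ref{stab} applies to every asymptotically extremal sequence. We do not determine the exact maximizer of $\|Y\|_{\HS}$ for a fixed $d$.
\end{rem}

The one-variable part of the argument has the following consequence for time series. No invertibility is assumed.

\begin{cor}\label{arma}
Let $(\beta_n)_{n\ge1}$ be the partial autocorrelations of a causal stationary ARMA$(p,d)$ process with $d\ge1$. Then $\sum_{n>p}\beta_n^2\le\Lambda_d$, and hence $\sum_{n\ge1}\beta_n^2<p+d$. The first bound is attained by $d$ times differenced white noise, with $p=0$.
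\end{cor}

\subsection{Examples}

\paragraph{Powers of a linear factor.}
For $f=(z-w)^d$ we have $s_k=\tau_k$ \cite{LLZ1,LZ}. The table compares the exact maximum with the bound \eqref{old}.
\begin{center}
\begin{tabular}{c|ccccc}
$d$&1&2&3&5&10\\ \hline
$\Lambda_d$&0.645&1.580&2.554&4.533&9.517\\
$\log\binom{2d}d$&0.693&1.792&2.996&5.529&12.127
\end{tabular}
\end{center}

\paragraph{Graphs.}
Let $f=w-\varphi(z)$ with an arbitrary $\varphi\in H^2(\D)$. Theorem~\ref{main} gives $\Sigma_1(f)\le\pi^2/6-1$, with equality exactly when $\varphi$ is inner and $\varphi(0)=0$.

\paragraph{Fej\'er's polynomial.}
Let $f=\sum_{j=0}^d\sin\frac{(j+1)\pi}{d+2}\,z^jw^{d-j}$. Its first Verblunsky coefficient has modulus $\cos\frac\pi{d+2}$, which exceeds $\tau_1$ for $d\ge2$. So there is no termwise inequality $s_k\le\tau_k$, and \eqref{mainineq} fails for large $r$. For $r\le1$ the right side of \eqref{mainineq} is infinite.

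\section{Preliminaries}\label{prelim}

\subsection{Toeplitz determinants and partial correlations}

We use the following classical facts, for which see \cite{GS,Simon}. For $0\ne q\in H^2(\D)$ let
$$
T_m(q)=\det\Big(\int_\T w^{j-k}|q|^2\,d\mu\Big)_{0\le j,k<m},\qquad T_0(q)=1 .
$$
Heine's formula states that
\begin{equation}\label{heine}
T_m(q)=\int_{\T^m}\prod_{k=1}^m|q(w_k)|^2\,d\nu_m,\qquad
d\nu_m=\frac1{m!}\prod_{k<l}|w_k-w_l|^2\prod_kd\mu(w_k).
\end{equation}
The measure $\nu_m$ is a probability measure, invariant under simultaneous rotation of the $w_k$.

Let $\alpha_0,\alpha_1,\dots$ be the Verblunsky coefficients of the weight $|q|^2/\|q\|^2$. The ratio $T_{n+1}/T_n$ is the variance of the error of linear prediction from $n$ past values. The Levinson--Durbin recursion and Szeg\H o's theorem give
\begin{equation}\label{szego}
\frac{T_{n+1}(q)}{T_n(q)}=\m(q)^2\prod_{k>n}\big(1-|\alpha_{k-1}|^2\big)^{-1},\qquad n\ge0 .
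\end{equation}
For $q=(1-w)^d$ one has $\m(q)=1$ and $|\alpha_{k-1}|=\tau_k$ (see \cite{Simon,LZ}). We put
$$
x_k^\circ=-\log(1-\tau_k^2),\qquad L_m^\circ=\sum_{k\ge1}\min(k,m)\,x_k^\circ .
$$
Multiplying \eqref{szego} over $n<m$ shows that
\begin{equation}\label{Lcirc}
L_m^\circ=\log T_m\big((1-w)^d\big),\qquad L_1^\circ=\log\binom{2d}d .
\end{equation}

We also need the multivariate form of Szeg\H o's theorem \cite{HL,WM}. If an $m$-variate stationary sequence has an integrable spectral density matrix $W$ with respect to $\mu$, then the covariance matrix of its one-step prediction error has determinant $\exp\int\log\det W\,d\mu$.

\subsection{The fringe operator}

Let $E=\M\ominus z\M$, and let $P=I-R_zR_z^*$ be the projection onto $E$. Yang's fringe operator \cite{Y01} is $F=PR_w|_E$. Since $R_z$ and $R_w$ are commuting isometries, $X=R_z^*R_wP$. Thus $X$ is a contraction which vanishes on $z\M$. Splitting $wx$ along $E\oplus z\M$ gives $\|x\|^2=\|Fx\|^2+\|Xx\|^2$ for $x\in E$, that is,
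\begin{equation}\label{fringe}
F^*F=I-X^*X\quad\text{on }E .
\end{equation}

Put $\xi_j=P(w^jf)$ for $j\ge0$. These vectors span a dense subspace of $E$. Since $w\,z\M\subset z\M$, we have
\begin{equation}\label{shift}
F\xi_j=\xi_{j+1}.
\end{equation}
We write $G(a,b)$ for the Gram determinant of $\xi_a,\dots,\xi_b$, with $G(a,a-1)=1$.

\subsection{A lower bound for prediction errors}

The Mahler measure $\m(f)$ is positive for every nonzero $f\in H^2(\D^2)$ \cite{Rudin}. The next lemma is the easy half of the Helson--Lowdenslager theorem \cite{HL}.

\begin{lem}\label{lower}
The distance from $\xi_k$ to $\spn\{\xi_j:j>k\}$, and the distance from $\xi_k$ to $\spn\{\xi_j:j<k\}$, are both at least $\m(f)$. In particular the $\xi_j$ are linearly independent.
\end{lem}

\begin{proof}
Each distance is an infimum of norms $\|w^kf\,u\|$. Here $u$ is a polynomial in $z,w,\bar w$, and $u(0,w)$ is a polynomial with constant term $1$, in $w$ in the first case and in $\bar w$ in the second. Jensen's inequality, first in $z$ and then in $w$ or $\bar w$, gives $\m(u)\ge\m(u(0,\cdot))\ge1$. Hence $\|w^kfu\|\ge\m(f)\m(u)\ge\m(f)$.
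\end{proof}

\section{Auxiliary results}\label{aux}

The proofs rest on estimates for the quantities
$$
x_k=-\log(1-s_k^2),\qquad L_m=\sum_{k\ge1}\min(k,m)\,x_k .
$$
Note that $L_m$ is the sum of the first $m$ tails of the series $\sum x_k$.

\begin{lem}\label{key}
Let $0\ne f\in H^2(\D^2)$. Then $X$ is Hilbert--Schmidt, $s_1<1$, and
\begin{equation}\label{keyineq}
L_m\le\log\frac{G(0,m-1)}{\m(f)^{2m}},\qquad m\ge1 .
\end{equation}
Moreover $L_1\le\log\big(v/\m(f)^2\big)$, where $v=\dist(f,z\M+w\M)^2\le G(0,0)$.
\end{lem}

\begin{proof}
Fix $N\ge m$. For $0\le n\le N$ let $V_n=\spn\{\xi_n,\dots,\xi_N\}$, and let $A_n$ be the compression of $X^*X$ to $V_n$. By \eqref{fringe} and \eqref{shift},
$$
\det(I-A_n)=\frac{G(n+1,N+1)}{G(n,N)} .
$$
The ratio $G(n+1,N+1)/G(n+1,N)$ is the squared distance from $\xi_{N+1}$ to the span of $\xi_{n+1},\dots,\xi_N$. So Lemma~\ref{lower} gives
\begin{equation}\label{det}
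\det(I-A_n)\ge\m(f)^2\,\frac{G(n+1,N)}{G(n,N)}>0 .
\end{equation}

Let $t_1\ge\dots\ge t_{N+1}$ be the eigenvalues of $A_0$. They lie in $[0,1)$. Since $V_n$ has codimension $n$ in $V_0$, Cauchy's interlacing theorem shows that the $k$th largest eigenvalue of $A_n$ is at least $t_{k+n}$. Therefore
$$
\prod_{k>n}(1-t_k)\ge\det(I-A_n).
$$
Multiply these inequalities for $n=0,\dots,m-1$. The right sides of \eqref{det} telescope, and we obtain
\begin{equation}\label{tele}
\prod_{k=1}^{N+1}(1-t_k)^{\min(k,m)}\ \ge\ \m(f)^{2m}\,\frac{G(m,N)}{G(0,N)}\ \ge\ \frac{\m(f)^{2m}}{G(0,m-1)} .
\end{equation}
The last step is Fischer's inequality $G(0,N)\le G(0,m-1)\,G(m,N)$.

Now let $N\to\infty$. The spaces $V_0$ increase to a dense subspace of $E$. For $m=1$, \eqref{tele} bounds $\operatorname{tr}A_0$ uniformly in $N$, so $X$ is Hilbert--Schmidt. By the min-max principle each $t_k$ increases to $s_k^2$. Monotone convergence gives \eqref{keyineq}, and in particular $s_1<1$.

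Finally, $G(0,N)/G(1,N)$ is the squared distance from $f$ to $z\M+\spn\{wf,\dots,w^Nf\}$. It is at most $G(0,0)$ and decreases to $v$. The first inequality in \eqref{tele}, with $m=1$, then gives the last assertion.
\end{proof}

\begin{rem}
For homogeneous $f$ the case $m=1$ is the estimate from which \eqref{old} is derived in \cite{LZ}. We claim no novelty for the finiteness of $\|X\|_{\HS}$ (compare \cite{Y99,model}). The sharp constant requires \eqref{keyineq} for all $m$.
\end{rem}

\begin{lem}\label{toep}
Let $q\ne0$ be a polynomial of degree at most $d$. Then
$$
\log\frac{T_m(q)}{\m(q)^{2m}}\le L_m^\circ,\qquad m\ge1 .
$$
For $m=1$ equality holds only if $q=c(w-\zeta)^d$ with $|\zeta|=1$.
\end{lem}

\begin{proof}
By \eqref{reflect}, \eqref{heine} and H\"older's inequality with $d$ equal exponents,
$$
\frac{T_m(q)}{\m(q)^{2m}}\le\prod_{j=1}^dJ(a_j)^{1/d},\qquad J(a)=\int_{\T^m}\prod_{k=1}^m|1-aw_k|^{2d}\,d\nu_m .
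$$
The function $J$ is subharmonic and depends only on $|a|$. Hence $J(a_j)\le J(1)=\exp L_m^\circ$, by \eqref{Lcirc}.

For $m=1$, Parseval's identity gives $T_1(q)/\m(q)^2=\sum_{k=0}^d|e_k(a_1,\dots,a_d)|^2$, where $e_k$ is the $k$th elementary symmetric polynomial. We have $|e_k|\le\binom dk$ and $\sum_k\binom dk^2=\binom{2d}d$. So equality forces $|a_1+\dots+a_d|=d$, which means that the $a_j$ are equal and unimodular.
\end{proof}

\begin{lem}\label{slices}
For $f\in\mathcal P_d$ and $m\ge1$,
\begin{equation}\label{chain}
L_m\le\log\frac{G(0,m-1)}{\m(f)^{2m}}\le\int_\T\log\frac{T_m(f(z,\cdot))}{\m(f(z,\cdot))^{2m}}\,d\mu(z)\le L_m^\circ .
\end{equation}
\end{lem}

\begin{proof}
The first inequality is Lemma~\ref{key}. The third is Lemma~\ref{toep}, since $f(z,\cdot)$ is a nonzero polynomial of degree at most $d$ for almost every $z\in\T$.

For the second, consider the $m$-variate stationary sequence $(z^if,z^iwf,\dots,z^iw^{m-1}f)$, $i\in\mathbb Z$, in $L^2(\T^2)$. Its spectral density at $z$ is the Toeplitz matrix of $|f(z,\cdot)|^2$, whose determinant is $T_m(f(z,\cdot))$. Let $\mathcal S$ be the closed span of the components with $i\ge1$. By the multivariate Szeg\H o theorem, the projections of $f,\dots,w^{m-1}f$ onto $\mathcal S^\perp$ have Gram determinant
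$$
\exp\int_\T\log T_m(f(z,\cdot))\,d\mu(z).
$$
Since $\mathcal S\subset z\M$, their Gram matrix dominates that of $\xi_0,\dots,\xi_{m-1}$. It remains to note that $\log\m(f)=\int\log\m(f(z,\cdot))\,d\mu(z)$.
\end{proof}

The next lemma converts the inequalities $L_m\le L_m^\circ$ into a bound on Schatten norms. Fix $1<r\le2$, and put
$$
g(x)=(1-e^{-x})^{r/2},\qquad
c(t)=\frac r2\Big[\Big(1+\frac td\Big)^{2-r}-\Big(1+\frac td\Big)^{-r}\Big],
$$
$$
b_m=2c(m)-c(m-1)-c(m+1),\qquad m\ge1 .
$$
Then $g(x_k^\circ)=\tau_k^r$ and $g'(x_k^\circ)=c(k)$.

\begin{lem}\label{concave}
Let $(x_k)_{k\ge1}$ be any nonnegative sequence such that $L_m=\sum_k\min(k,m)x_k\le L_m^\circ$ for all $m\ge1$. Then
\begin{equation}\label{deficit}
\sum_k\tau_k^r-\sum_kg(x_k)=\sum_k\gamma_k+\sum_mb_m\,(L_m^\circ-L_m),
\end{equation}
where $\gamma_k=g(x_k^\circ)+c(k)(x_k-x_k^\circ)-g(x_k)\ge0$ and $b_m>0$.
\end{lem}

\begin{proof}
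The function $g$ is concave, so $\gamma_k\ge0$. Since $0\le2-r<1$, the function $c$ is strictly concave on $[0,\infty)$, with $c(0)=0$ and $c(t+1)-c(t)\to0$ as $t\to\infty$. Hence $b_m>0$ and $\sum_{m\ge j}b_m=c(j)-c(j-1)$. Summing over $1\le j\le k$ gives
$$
c(k)=\sum_{m\ge1}b_m\min(k,m).
$$
By Tonelli's theorem,
$$
\sum_kc(k)x_k=\sum_mb_mL_m\le\sum_mb_mL_m^\circ=\sum_kc(k)x_k^\circ .
$$
The last series converges, because $c(k)x_k^\circ=O(k^{-r})$. Summing the definition of $\gamma_k$ over $k$ now gives \eqref{deficit}.
\end{proof}

The following relations between the operators are essentially known \cite{GY,Y01,Y05}. We include the short proof. Put $P_w=I-R_wR_w^*$.

\begin{lem}\label{core}
Apart from zeros, the singular values of $PP_w$ are $1,s_1,s_2,\dots$, and those of $C$ are $1,s_1,s_1,s_2,s_2,\dots$.
\end{lem}

\begin{proof}
The operator $F$ is injective, by \eqref{fringe} and $s_1<1$. The closure of its range is the closed span of $\xi_1,\xi_2,\dots$, which has codimension one in $E$ by Lemma~\ref{lower}. The polar decomposition of $F$ therefore shows that $I-FF^*$ is unitarily equivalent to $1\oplus(I-F^*F)$. Since $R_w^*E\subset E$, we have $PP_wP=I-FF^*$ on $E$. This proves the first assertion.

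Next, $C=P-P'$, where $P'=R_wPR_w^*$ is a projection. Thus $C^2$ commutes with $P$. On $E$ it equals $P-PP'P=I-FF^*$. On $z\M$ it equals $(I-P)P'(I-P)=ZZ^*$, where $Z=(I-P)R_wP=R_zX$. Since $Z^*Z=X^*X$, the second assertion follows.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

We have $g(x_k)=s_k^r$, so \eqref{mainineq} follows from Lemmas~\ref{slices} and~\ref{concave}. The statement on $C$ follows from Lemma~\ref{core}. It remains to treat the case of equality.

\paragraph{Necessity.}
Suppose that equality holds in \eqref{mainineq}. Then \eqref{deficit} gives $L_1=L_1^\circ$. By Lemmas~\ref{key} and~\ref{slices},
$$
L_1\le\log\frac v{\m(f)^2}\le\int_\T\log\frac{\|f(z,\cdot)\|^2}{\m(f(z,\cdot))^2}\,d\mu(z)\le L_1^\circ ,
$$
so all three inequalities are equalities.

By Lemma~\ref{toep}, the last equality means that $f(z,w)=h(z)(w-\theta(z))^d$ for almost every $z\in\T$. Here $h=h_d$ is a nonzero function in $H^2(\D)$, and $\theta=-h_{d-1}/(d\,h)$ is unimodular. Let $o$ be the outer factor of $h$. Since $\|f(z,\cdot)\|^2=\binom{2d}d|o(z)|^2$, the middle equality reads
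$$
v=\binom{2d}d|o(0)|^2 .
$$

Choose polynomials $\pi_n(z)$ with $\pi_n(0)=1$ and $\pi_no\to o(0)$ in $H^2(\D)$. Then $\pi_nf$ converges in $L^2(\T^2)$ to $u=o(0)f/o$. Thus $u\in f+z\M$ and $\|u\|^2=v$. So $u$ is the element of least norm in $f+\overline{z\M+w\M}$, and it is orthogonal to $w\M$. In particular, for every $i\ge0$,
$$
0=\langle z^iwu,u\rangle=|o(0)|^2\int_{\T^2}z^iw\,|w-\theta(z)|^{2d}\,d\mu
=-|o(0)|^2\binom{2d}{d-1}\int_\T z^i\theta\,d\mu .
$$
The Fourier coefficients of $\theta$ of index at most $0$ therefore vanish. Hence $\theta$ is inner and $\theta(0)=0$.

\paragraph{Sufficiency.}
Let $f$ be as in \eqref{extremal}. The function $(w-\theta)^d$ is bounded, so the outer factor of $h$ does not change the submodule which it generates. Multiplication by the inner factor of $h$ is an isometry commuting with both shifts. We may therefore assume that $h=1$.

Let $K=H^2(\D)\ominus\theta H^2(\D)$. It contains the constants, because $\theta(0)=0$. Since $H^2(\D)=\bigoplus_{n\ge0}\theta^nK$, the map
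$$
U:K\otimes H^2(\D^2)\to H^2(\D^2),\qquad U(e\otimes\phi)=e(z)\,\phi(\theta(z),w),
$$
is unitary. It carries $K\otimes\M_0$ onto $\M$, where $\M_0=[(w-z)^d]$. From $zK=(K\ominus\C)\oplus\C\theta$ we get
$$
z\M=U\big(((K\ominus\C)\otimes\M_0)\oplus(1\otimes z\M_0)\big).
$$
Hence $E=U(1\otimes(\M_0\ominus z\M_0))$. As $U$ intertwines the multiplications by $w$, the fringe operators of $\M$ and $\M_0$ are unitarily equivalent. By \eqref{fringe}, the two submodules have the same numbers $s_k$. For $\M_0$ these are the $\tau_k$, by \cite{LZ}. \qed

\subsection{Proof of Theorem~\ref{stab}}

We use \eqref{deficit} with $r=2$. Its left side is then $\Lambda_d-\Sigma_1(f)$, and $c(k)=1-\tau_k^2$.

Put $y=1-s_k^2$ and $y^\circ=1-\tau_k^2$. Since $\log t\ge2(1-t^{-1/2})$ for $t>0$,
$$
\gamma_k=y-y^\circ+y^\circ\log\frac{y^\circ}{y}\ge\big(\sqrt y-\sqrt{y^\circ}\big)^2 .
$$
This gives the first term in the theorem.

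For the second term, apply the inequality of arithmetic and geometric means in \eqref{reflect}. It gives $|q|^2\le\m(q)^2(2+2\rho(q))^d$ on $\T$. We also have $\log(2+2\rho)\le\log4-(1-\rho)/2$. So \eqref{chain} yields
\begin{equation}\label{up}
L_m\le mL_1\le m\Big(d\log4-\frac{\varepsilon d}2\Big).
\end{equation}

To bound $L_m^\circ$ from below, note that
$$
x_k^\circ=\log\Big(1+\frac{d^2}{k(k+2d)}\Big)\le\sqrt{\frac d{2k}},\qquad
L_1^\circ\ge\log\frac{4^d}{2\sqrt d}\ge d\log4-\sqrt d .
$$
Hence, for $0\le n<m$,
$$
\sum_{k>n}x_k^\circ\ge d\log4-\sqrt d-\sqrt{2dn}\ge d\log4-\sqrt{3dm}.
$$
Summing over $n<m$ gives $L_m^\circ\ge m\big(d\log4-\sqrt{3dm}\big)$.

Let $m_0=\lfloor\varepsilon^2d/48\rfloor$. For $m\le m_0$ we have $\sqrt{3dm}\le\varepsilon d/4$, so \eqref{up} gives $L_m^\circ-L_m\ge m\varepsilon d/4$. For such $m$, with $t=m+d\le49d/48$,
$$
b_m=d^2\Big(\frac1{(t-1)^2}-\frac2{t^2}+\frac1{(t+1)^2}\Big)\ge\frac{6d^2}{t^4}\ge\frac4{d^2}.
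$$
All the terms of \eqref{deficit} are nonnegative, and
$$
\sum_{m\le m_0}b_m(L_m^\circ-L_m)\ge\frac\varepsilon d\sum_{m\le m_0}m\ge\frac{\varepsilon m_0^2}{2d}.
$$
This proves the inequality. If $\varepsilon$ stays bounded below along a subsequence, the last expression is at least a positive multiple of $d$ for large $d$. This proves the final assertion. \qed

\subsection{Proof of Theorem~\ref{quot}}

As in \cite{LZ}, write the two shifts of $H^2(\D^2)$ with respect to $\M\oplus\M^\perp$ as
$$
\begin{pmatrix}R_z&D_z\\0&S_z\end{pmatrix},\qquad\begin{pmatrix}R_w&D_w\\0&S_w\end{pmatrix}.
$$
They doubly commute, so $Y=-D_z^*D_w$. They are isometries, so $D_z$ and $D_w$ are contractions with $R_z^*D_z=R_w^*D_w=0$. Therefore $Y=-D_z^*PP_wD_w$, and Lemma~\ref{core} gives
$$
\|Y\|_{\HS}^2\le\|PP_w\|_{\HS}^2=1+\Sigma_1(f).
$$

Now let $f$ be homogeneous of degree $D\ge1$. Put $q(\zeta)=f(\zeta,1)=\sum_{j\le D}q_j\zeta^j$, and let $\alpha_n$ be the Verblunsky coefficients of $|q|^2/\|q\|^2$. Lu and Zu \cite{LZ} proved that $\Sigma_1(f)=\sum_{n\ge0}|\alpha_n|^2$ and
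$$
\|Y\|_{\HS}^2=(1-a)(1-b)+\sum_{n\ge1}|\alpha_{n-1}|^2(1-a\kappa_n^2)(1-b\kappa_n^2),
$$
where $a=|q_0|^2/\|q\|^2$, $b=|q_D|^2/\|q\|^2$ and $\kappa_n^2=\prod_{j<n}(1-|\alpha_j|^2)^{-1}$.

Put $y_n=\kappa_n^2\,\m(q)^2/\|q\|^2$. By \eqref{szego}, $y_n$ increases to $1$, and $|\alpha_{n-1}|^2y_n=y_n-y_{n-1}$. Since $|q_0|$ and $|q_D|$ are at most $\m(q)$, both $a\kappa_n^2$ and $b\kappa_n^2$ are at most $y_n$. Thus
$$
\|Y\|_{\HS}^2\ge1-2y_0+\sum_{n\ge1}|\alpha_{n-1}|^2(1-2y_n)=1-2y_0+\Sigma_1(f)-2(1-y_0)=\Sigma_1(f)-1 .
$$
The bounds on the supremum follow from Theorem~\ref{main}. \qed

\subsection{Proof of Corollary~\ref{arma}}

Write the process as $A(B)\eta=q(B)e$. Here $B$ is the backward shift, $e$ is white noise of variance one, $\deg q\le d$, and $A$ is a polynomial of degree at most $p$ with $A(0)=1$ and no zeros in $\overline\D$. Both $\eta$ and the moving average $\eta'=A(B)\eta$ have innovation variance $\m(q)^2$.

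The error made in predicting $\eta'_t$ from $n$ past values is $\eta_t$ minus a linear combination of $\eta_{t-1},\dots,\eta_{t-n-p}$. So the optimal error variance for $\eta$ with $n+p$ past values is at most $T_{n+1}(q)/T_n(q)$. Put $x_k=-\log(1-\beta_{k+p}^2)$. Formula \eqref{szego}, applied to $q/A$, gives
$$
\sum_{k>n}x_k\le\log\frac{T_{n+1}(q)}{\m(q)^2\,T_n(q)},\qquad n\ge0 .
$$
Summing over $n<m$ and using Lemma~\ref{toep}, we find $L_m\le L_m^\circ$. Lemma~\ref{concave} with $r=2$ gives $\sum_{n>p}\beta_n^2\le\Lambda_d$. The first $p$ terms contribute at most $p$, and $\Lambda_d<d$. For $A=1$ and $q=(1-w)^d$ we have $|\beta_k|=\tau_k$, so the bound is attained. \qed

\end{document}
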